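# Global near-optimality of coverage control with limited-range interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a group of $n$ agents with limited-range interactions can solve the quadratic coverage problem to within any prescribed factor $1+\varepsilon$ of the global optimum. The environment is a convex body of any dimension $d\ge2$, and the density is positive and Lipschitz. We show that a configuration is globally near-optimal whenever neither a Lloyd step nor a joint move of boundedly many nearby agents improves it appreciably. The required range is a constant multiple of the mean spacing $n^{-1/d}$. This gives a deterministic, spatially-distributed algorithm that reaches near-optimal coverage from every initial configuration in $O(n^{1+\delta})$ rounds, for any $\delta>0$.

## Introduction

Coverage control asks a network of mobile agents to minimize the expected cost of serving a random event from the nearest agent. Cortés, Martínez and Bullo [1], continuing [2], showed that this can be attempted with short-range information alone. They obtained spatially-distributed Lloyd algorithms and proved convergence to the set of critical points. They also pointed out two issues. The limit need not be globally optimal, since the agents may be wrongly divided between distant parts of the environment. Moreover, a useful algorithm must scale well with the number of agents.

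Later work addresses these issues in part. Sequential convergence of Lloyd's algorithm is studied in [3], and the time complexity of deployment on a line in [4]. The pairwise-optimal partitions of [5] improve on centroidal ones, without a bound relative to the optimum. Global results are known for macroscopic models [6] and for cells of equal mass [7]. To our knowledge, the best deterministic guarantee for distributed coverage is the factor $5$ of Sadeghi, Asghar and Smith [8]. It concerns subadditive costs, and it relies on relaying proposals through the whole network. In the centralized setting, local search with boundedly many swaps is a $(1+\varepsilon)$-approximation in fixed dimension [9, 10]. The guarantees in [8, 9, 10] allow general densities, but they all use swaps between arbitrarily distant locations.

Restricting swaps to a short range creates a real difficulty. Short swaps force the spacing of the agents to agree in adjacent neighborhoods only up to a small relative error. About $n^{1/d}$ neighborhoods lie between opposite sides of the environment, and these errors can accumulate.

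This paper makes the following contributions.

(i) We prove a local-to-global principle (Theorem 2.2). If a configuration is nearly centroidal and nearly stable under short-range moves of $\mathrm{poly}(1/\varepsilon)$ agents, then its limited-range cost is within $1+\varepsilon$ of the minimum. With a slightly larger range, the same holds for the unlimited-range cost.

(ii) We show that stability under short-range moves alone is insufficient, and that in the plane our tolerance for being nearly centroidal has the optimal exponent (Proposition 2.9).

(iii) We design a deterministic, spatially-distributed descent algorithm that attains this guarantee in $O(n^{1+\delta})$ rounds from every initial configuration (Theorem 3.1).

The proof is mechanical in spirit. A centroidal configuration carries a stress field in equilibrium. Stability under a local slip makes this stress nearly isotropic. A nearly isotropic stress in equilibrium behaves like the pressure of a fluid, and its small local errors do not accumulate. The stress is of Irving–Kirkwood type [11], and the idea that a crystal free to slip behaves like a fluid goes back to [12, 13]. The argument does not require knowing the optimal pattern of agents, which is an open problem already for $d=3$ [14].

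As in [1], agents are points whose positions are controlled directly. We treat only the quadratic performance function and make no attempt to optimize the constants, which are large. The guarantee does not apply to Lloyd's algorithm by itself.

Section 1 fixes notation and collects the tools. Section 2 proves the local-to-global principle, and Section 3 presents the algorithm. Section 4 lists open questions. Two auxiliary lemmas are proved in the appendices.

## 1. Preliminaries

### 1.1. The limited-range multi-center function

Let $d\ge2$, let $Q\subset\mathbb R^d$ be compact and convex with nonempty interior, and let $\phi:Q\to(0,\infty)$ be Lipschitz. We write $B_a(y)$ for a closed ball, $|E|$ for volume, and $\langle g\rangle_E$ for the mean of $g$ over $E$.

For $P=(p_1,\dots,p_n)\in Q^n$ and a sensing radius $R\in(0,\infty]$, set
$$u(q)=\min\{\operatorname{dist}(q,P),R\}^2,\qquad J_R(P)=\int_Q u\,\phi,\qquad J_R^*(n)=\min_{Q^n}J_R .$$
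Thus $-J_R$ is the multi-center function of [1] for the performance function $-\min\{x,R\}^2$. For $R=\infty$ this is the centroid problem. For finite $R$ it is the mixed centroid-area problem with continuous performance.

Agents may coincide. Assign each point of $Q$ to its nearest agent, breaking ties by the smallest index. Let $W_i$ consist of the points $q$ assigned to agent $i$ with $|q-p_i|<R$. Put $z(q)=q-p_i$ on $W_i$, and $z=0$ outside $\bigcup_iW_i$. Then $u$ is Lipschitz and $\nabla u=2z$ almost everywhere.

Let $M_i=\int_{W_i}\phi$, and let $c_i$ be the $\phi$-centroid of $W_i$, with $c_i=p_i$ if $M_i=0$. The *Lloyd step* replaces every $p_i$ by $c_i$. Evaluating the new cost with the old assignment shows that this step lowers $J_R$ by at least
$$\mathcal D(P)=\sum_{i=1}^n M_i|c_i-p_i|^2 .$$

### 1.2. The optimal cost

Let $e(m)$ be the minimum of $\int_{[0,1]^d}\operatorname{dist}(q,X)^2dq$ over $m$-point subsets $X$ of the unit cube. Put
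$$\kappa=\frac d{d+2},\qquad Z=\int_Q\phi^\kappa .$$
Zador's theorem [15, Theorem 6.2] states that $G=\lim_m m^{2/d}e(m)$ exists in $(0,\infty)$, and that
$$\lim_{n\to\infty}n^{2/d}J_\infty^*(n)=G\,Z^{1+2/d}.\tag{1}$$
For $R\le1$, the set $Q$ has an $R$-net with at most $C_QR^{-d}$ points. Adding this net to a configuration gives
$$J_\infty^*\big(n+\lceil C_QR^{-d}\rceil\big)\le J_R^*(n)\le J_\infty^*(n).\tag{2}$$
We also need a rate for the cube, proved in Appendix A.

**Lemma 1.1.** *There is $C=C(d)$ such that $G\le m^{2/d}e(m)\le G+Cm^{-1/(2d)}$ for all $m\ge1$.*

### 1.3. Functions of small oscillation

Let $O$ be a bounded open convex set containing a ball of radius $\operatorname{diam}(O)/\Lambda$. Suppose that a function $w$, a matrix field $A$ and a vector field $g$ are square integrable and satisfy $\nabla w=\operatorname{div}A+g$ in the sense of distributions on $O$. Then
$$\|w-\langle w\rangle_O\|_{L^2(O)}\le C(d,\Lambda)\big(\|A\|_{L^2(O)}+\operatorname{diam}(O)\,\|g\|_{L^2(O)}\big).\tag{3}$$
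This is Nečas' inequality. Indeed, Bogovskii's theorem [16, Lemma III.3.1] gives $\xi\in H_0^1(O)^d$ with $\operatorname{div}\xi=w-\langle w\rangle_O$ and $\|\nabla\xi\|_2\le C(d,\Lambda)\|w-\langle w\rangle_O\|_2$. Testing the equation with $\xi$ and using Poincaré's inequality gives (3).

The next lemma is a version of the Gurov–Reshetnyak lemma [17]. It is proved in Appendix B.

**Lemma 1.2.** *Given $\alpha,\Lambda\ge1$, there are $\eta_0,C>0$, depending only on $d,\alpha,\Lambda$, with the following property. Let $\Omega$ be open and convex, with $B_{1/\Lambda}(x_0)\subset\Omega\subset B_\Lambda(x_0)$ for some $x_0$. Let $w>0$ be bounded and measurable on $\Omega$. Assume that*
$$\|w-\langle w\rangle_O\|_{L^2(O)}\le(\eta_0+\Lambda a)\|w\|_{L^2(O)}$$
*whenever $O=\Omega\cap B_a(y)$, $y\in\Omega$ and $0<a\le1$. Then $\int_\Omega(w/\langle w\rangle_\Omega)^{\pm\alpha}\le C$.*

## 2. Local and global optimality

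### 2.1. Stationary configurations

**Definition 2.1.** A *$(k,r)$-exchange* selects a point $y\in Q$ and at most $k$ agents in $B_r(y)$, and moves these agents to arbitrary points of $Q\cap B_r(y)$. Its *gain* is the resulting decrease of $J_R$. A configuration $P$ is *$(k,r,\tau)$-stationary* if

- (a) no $(k,r)$-exchange has gain larger than $\tau$, and
- (b) $\mathcal D(P)\le\tau$.

**Theorem 2.2.** *Let $\delta\in(0,1)$. There is $C_0=C_0(d,Q,\phi,\delta)$, and for each integer $L\ge C_0$ there is $R_0>0$, such that the following holds. Suppose that*
$$Ln^{-1/d}\le R\le R_0,\qquad k=L^{d+2},\qquad r=L^3R,\qquad \tau=n^{-1-2/d-\delta}.\tag{4}$$
*Then every $(k,r,\tau)$-stationary $P\in Q^n$ has these properties.*

*(i) $J_R(P)\le(1+C_0L^{-1/2})\,J_R^*(n)$.*

*(ii) If also $R\ge n^{-(1-\delta)/d}$, then the balls $B_R(p_i)$ cover $Q$, and $J_\infty(P)\le(1+C_0L^{-1/2})\,J_\infty^*(n)$.*

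The proof occupies Sections 2.2–2.4. Fix a stationary $P$ and put
$$h=n^{-1/d},\qquad \eta=L^{-1/2},\qquad \rho=L^2R=r/L .$$
The positive constants $c,C$, and those implicit in $O(\cdot)$, depend only on $d,Q,\phi,\delta$. We take $L$ large relative to them. We then take $R_0$ so small that
$$r\le 1/L,\qquad h^{\delta/4}\le1/L .$$
Two more smallness conditions on $R_0$ appear in Section 2.4.

Let $\Omega=\{y\in Q:\operatorname{dist}(y,\partial Q)>2\rho\}$. This open convex set contains a fixed ball, and every point of $Q$ is within $C\rho$ of it. For $y\in\Omega$ define the local cost and the local density of agents,
$$U(y)=\langle u\rangle_{B_\rho(y)},\qquad N(y)=\frac{\#\{i:p_i\in B_\rho(y)\}}{|B_\rho|}.$$

### 2.2. Consequences of stability under exchanges

For $y\in Q$, define the local length scale
$$\ell(y)=\max_{Q\cap B_r(y)}\sqrt u\ \in(0,R].$$
Call $y$ *regular* if $\ell(y)^2\ge h^{2+3\delta/4}$. Since $\tau=h^{d+2+d\delta}$ and $d\ge2$, a regular point satisfies
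$$\tau\le \ell(y)^{d+2}/L.\tag{5}$$
We will see later that all points are regular. Writing $\ell=\ell(y)$, we have three immediate facts.

- (F1) On $Q\cap B_r(y)$ we have $u\le\ell^2$ and $|z|\le\ell$.
- (F2) If $\ell<R$, every ball of radius $\ell$ centered in $Q\cap B_r(y)$ contains an agent.
- (F3) Moving agents that lie in a set $X\subset B_{r/2}(y)$ does not increase $u$ at points farther than $\ell$ from $X$.

We use three kinds of exchange. The first relocates one agent, as in the classical proof that optimal quantizers are well separated [18].

**Lemma 2.3.** *Let $y\in Q$ be regular. Each agent in $B_{r/2}(y)$ is at distance at least $c\ell$ from every other agent. Moreover, for $y'\in\Omega\cap B_{r/4}(y)$,*
$$c\ell^2\le U(y')\le\ell^2,\qquad N(y')\le C\ell^{-d}.$$

*Proof.* Suppose that $p_i\in B_{r/2}(y)$ is at distance $\lambda\le\ell$ from another agent. By (F1), $W_i\subset B_\ell(p_i)$. Removing agent $i$ raises $u$ by at most $3\lambda\ell$ on $W_i$ and changes nothing elsewhere.

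Reinsert the agent at a point $x\in Q\cap B_r(y)$ where $u(x)=\ell^2$. This lowers the integrand $u$ by at least $\ell^2/2$ on $Q\cap B_{\ell/4}(x)$, a set of volume at least $c\ell^d$. Hence
$$c\ell^{d+2}-C\lambda\ell^{d+1}\le\tau .$$
By (5), $\lambda\ge c_1\ell$ for a constant $c_1\in(0,1]$.

The bound on $N$ follows from this separation. The open balls of radius $c_1\ell/2$ about these agents are disjoint, and $\ell\le\rho/L^2$. So the balls of radius $c_1\ell/4$ cover at most half of $B_\rho(y')$, which gives the lower bound on $U$. The upper bound is (F1). ∎

The second exchange shears a cube of agents and slips the overhang back into the cube.

**Lemma 2.4.** *Let $y\in\Omega$ be regular. In every orthonormal coordinate system,*
$$\big|\langle z_1z_2\rangle_{B_\rho(y)}\big|\le C\eta\,\ell^2 .$$

*Proof.* Put $s=L\ell\le\rho/L$. The cubes of a coordinate grid of side $s$ that lie in $B_\rho(y)$ fill all but a fraction $C/L$ of this ball. It therefore suffices to prove the bound for the mean over one such cube. Translate coordinates so that it is $K=[0,s)^d$, and define
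$$\Phi(q)=\big((q_1+\eta q_2)\bmod s,\ q_2,\dots,q_d\big).$$
This is a volume-preserving bijection of $K$. It is affine on each of the two pieces cut out by the hyperplane $q_1+\eta q_2=s$. The images of these pieces are separated by the hyperplane $q_1=\eta q_2$.

Apply $\Phi$ to all agents in $K$. There are at most $CL^d\le k$ of them, so this is an exchange. Let $u'$ be the new value of $u$.

Let $K'$ consist of the points of $K$ farther than $\ell$ from both $\partial K$ and the cutting hyperplane. If $q\in K'\cap W_i$, then $p_i$ lies in the same piece as $q$. Thus
$$u'(\Phi(q))\le u(q)+2\eta z_1z_2+\eta^2\ell^2\qquad(q\in K').\tag{6}$$
This also holds if $q$ is in no $W_i$, because then $z=0$ and $u(q)=R^2$.

By (F3), $u'\le u$ at points farther than $\ell$ from $K$. The points within $\ell$ of $K$ but outside $\Phi(K')$ form a set of volume at most $C\ell s^{d-1}$. We claim that $u'\le C\ell^2$ on this set.

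The claim is clear if $\ell=R$, so let $\ell<R$. Within distance $C\ell$ of any point of the set there is a ball of radius $2\ell$ that avoids the $2d$ facet hyperplanes of $K$ and the hyperplane $q_1=\eta q_2$. This is because $2d+1$ slabs of width $4\ell$ cannot cover a ball of radius $C\ell$. If the ball lies outside $K$, it contains an unmoved agent by (F2). Otherwise its preimage lies in one piece and contains a ball of radius $\ell$, so the ball contains a moved agent. This proves the claim.

Now integrate (6), using $\phi=\phi(y)+O(1/L)$ on $K$. Stationarity gives
$$-\tau\le\int_Q(u'-u)\phi\le2\eta\,\phi(y)\int_Kz_1z_2+C\ell^2s^d/L .$$
By (5) and $\eta^2=1/L$, we obtain $\langle z_1z_2\rangle_K\ge-C\eta\ell^2$. Reversing the first coordinate axis gives the opposite inequality. ∎

The third exchange rearranges several cubes optimally.

**Lemma 2.5.** *If $y\in\Omega$ is regular and $\ell(y)<R$, then $U(y)\le(1+C\eta)\,G\,N(y)^{-2/d}$.*

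*Proof.* Consider again the grid cubes of side $s=L\ell$ contained in $B_\rho(y)$. There are at least $L$ of them. By (F2) and Lemma 2.3, each holds between $cL^d$ and $CL^d$ agents. Their mean number of agents is
$$\bar m=(1+O(1/L))\,s^dN(y),$$
and the mean of $u$ over their union is $(1+O(1/L))U(y)$.

Choose $L$ distinct cubes among them. Let $X$ be their union and $m$ their mean number of agents. Rearrange the $Lm\le k$ agents in $X$ so that each chosen cube contains a scaled optimal configuration of $\lfloor m\rfloor$ points.

Outside $X$, the function $u$ can increase only within distance $\ell$ of $X$, that is, on a set of volume at most $C|X|/L$. Each point of this set has an unmoved agent within distance $C\ell$ in its own grid cube, by (F2). Stationarity, (5) and Lemma 1.1 therefore give
$$\langle u\rangle_X\le(1+C/L)\,s^2e(\lfloor m\rfloor)+C\ell^2/L\le(1+C\eta)\,Gs^2m^{-2/d}.$$

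Average this over all choices of $L$ cubes. The random variable $m$ has mean $\bar m$ and variance at most $C\bar m^2/L$, and it is at least $c\bar m$. By Taylor's formula, the average of $m^{-2/d}$ is at most $(1+C/L)\bar m^{-2/d}$. The lemma follows. ∎

### 2.3. Stress and pressure

Define a measure $\sigma$ with values in positive semidefinite matrices by
$$\sigma(E)=\int_Q\Big(u(q)1_E(q)\,\mathrm{Id}+2\,z(q)\otimes z(q)\int_0^11_E\big(q-tz(q)\big)\,dt\Big)\phi(q)\,dq .$$
For $y\in\Omega$, define the *stress* and the *pressure* by
$$S(y)=\frac{\sigma(B_\rho(y))}{|B_\rho|},\qquad T(y)=\frac1d\operatorname{tr}S(y).$$
The segment from $q$ to $q-z(q)$ meets $\partial B_\rho(y)$ only if $q$ is within $R=\rho/L^2$ of this sphere. Hence
$$S(y)=\phi(y)\,\langle u\,\mathrm{Id}+2z\otimes z\rangle_{B_\rho(y)}+O\big(\ell(y)^2/L\big).\tag{7}$$
If the off-diagonal entries of a symmetric matrix are bounded by $a$ in every orthonormal frame, then its eigenvalues differ by at most $2a$. So Lemma 2.4 yields
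$$|S(y)-T(y)\mathrm{Id}|\le C\eta\,\ell(y)^2\qquad\text{at regular }y\in\Omega.\tag{8}$$

Condition (b) of Definition 2.1 enters only through the following balance law.

**Lemma 2.6.** *In the sense of distributions on $\Omega$,*
$$\operatorname{div}S=b+f,\qquad b(y)=\langle u\nabla\phi\rangle_{B_\rho(y)},$$
*where $\|f\|_{L^2(\Omega)}^2\le C\tau$ and $\|f\|_\infty^2\le C\tau\rho^{-d}$.*

*Proof.* Let $\xi$ be a smooth vector field compactly supported in the interior of $Q$. Since $\nabla u=2z$,
$$0=\int_Q\operatorname{div}(\phi u\xi)=\int_Q\big(\phi u\operatorname{div}\xi+u\,\xi\cdot\nabla\phi+2\phi\,z\cdot\xi\big).$$
In the last term, substitute $\xi(q)=\xi(p_i)+\int_0^1D\xi(q-tz)z\,dt$ on $W_i$. This gives
$$\operatorname{div}\sigma=u\nabla\phi+2\sum_iM_i(c_i-p_i)\,\delta_{p_i}$$
in the interior of $Q$, where $\delta_{p_i}$ is the unit mass at $p_i$. Averaging over balls gives the stated equation, with
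$$f(y)=\frac2{|B_\rho|}\sum_{p_i\in B_\rho(y)}M_i(c_i-p_i).$$
The cells in this sum lie in $B_{2\rho}(y)$, so their total mass is at most $C\rho^d$. By Cauchy–Schwarz,
$$|f(y)|^2\le C\rho^{-d}\sum_{p_i\in B_\rho(y)}M_i|c_i-p_i|^2 .$$
Both bounds now follow from $\mathcal D(P)\le\tau$. ∎

The next proposition rules out dense clusters that hold a significant share of the agents.

**Proposition 2.7.** *Every point of $Q$ is regular. On $\Omega$, the functions $U$, $T$ and $\ell^2$ are comparable. With $\alpha=4d^2/\delta$,*
$$\int_\Omega(\ell^2/h^2)^{\pm\alpha}\le C,\qquad \sup_Q\ell^2\le Ch^{2-\delta/8}.\tag{9}$$
*Moreover,*
$$n\le\int_\Omega N+\frac{Cn}L,\qquad J_R(P)\le\int_\Omega\phi\,U+\frac{Ch^2}L.\tag{10}$$

*Proof.* Put $\theta=h^{2+\delta/2}$, $w=T+\theta$ and $\bar w=\langle w\rangle_\Omega$.

Let $y\in Q$ and $y'\in\Omega\cap B_{r/4}(y)$. The definition of $\sigma$ gives $|S(y')|\le C\ell(y)^2$ and $T(y')\ge cU(y')$. If $y$ is regular, Lemma 2.3 applies. If it is not, then $\ell(y)^2\le\theta/L$. In both cases,
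$$c\big(\ell(y)^2+\theta\big)\le w(y')\le C\big(\ell(y)^2+\theta\big).\tag{11}$$
The same two cases, together with (8), show that $|S-T\,\mathrm{Id}|\le C\eta w$ throughout $\Omega$. Also $|b|\le Cw$, and
$$\nabla w=-\operatorname{div}(S-T\,\mathrm{Id})+b+f .$$

Let $O=\Omega\cap B_a(y)$, with $y\in\Omega$ and $a\le1$. This convex set contains a ball of radius $ca$. Use the $L^2$ bound on $f$ if $a\ge\rho$, and the uniform bound if $a<\rho$. Since $d\ge2$ and $\rho\ge h$,
$$a\,|O|^{-1/2}\|f\|_{L^2(O)}\le C\tau^{1/2}\rho^{1-d/2}\le Ch^{2+\delta}\le C\theta/L .$$
Inequality (3) therefore gives
$$\|w-\langle w\rangle_O\|_{L^2(O)}\le C(\eta+a)\|w\|_{L^2(O)} .$$
For large $L$, Lemma 1.2 applies and yields
$$\int_\Omega(w/\bar w)^{\pm\alpha}\le C.\tag{12}$$
For every $y\in Q$ we have $|\Omega\cap B_{r/4}(y)|\ge cr^d$. Hence (11) and (12) imply
$$c\,r^{\delta/(4d)}\,\bar w\le\ell(y)^2+\theta\le C\,r^{-\delta/(4d)}\,\bar w.\tag{13}$$

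Let $\Gamma=\{q\in Q:\operatorname{dist}(q,\partial Q)\le3\rho\}$. Then $|\Gamma|\le C\rho$, and $B_\rho(q)\subset\Omega$ for $q\in Q\setminus\Gamma$. For a small constant $c$, the $n$ balls $B_{ch}(p_i)$ cover at most half of $Q\setminus\Gamma$. By Fubini's theorem,
$$\bar w\ge c\int_{Q\setminus\Gamma}u\ge ch^2 .$$
As $r\ge h$, the left side of (13) is at least $ch^{2+\delta/8}\ge2\theta$. Thus $\ell^2\ge\theta$ everywhere, and every point is regular. It follows that $U$, $T$, $w$ and $\ell^2$ are comparable on $\Omega$.

By Lemma 2.3, any two agents are at distance at least $c\inf_Q\ell$. So, by (13), the number of agents in $\Gamma$ is at most
$$C\rho\,(\inf_Q\ell)^{-d}\le C\rho\,r^{-\delta/8}\,\bar w^{-d/2}\le C\bar w^{-d/2}/L .$$
Each agent outside $\Gamma$ contributes exactly $1$ to $\int_\Omega N$. Since $N\le Cw^{-d/2}$, (12) gives
$$n\le\int_\Omega N+C\bar w^{-d/2}/L\le C\bar w^{-d/2}.$$
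Hence $ch^2\le\bar w\le Ch^2$. This proves (9) and the first inequality in (10).

Finally, (13) gives $\int_\Gamma u\phi\le C\rho\sup_Q\ell^2\le Ch^2/L$, while
$$\int_{Q\setminus\Gamma}u\phi\le\int_\Omega\langle u\phi\rangle_{B_\rho(y)}\,dy\le\int_\Omega\phi\,U+C\rho h^2 .$$
This proves the second inequality in (10). ∎

### 2.4. Proof of Theorem 2.2

Let $\Sigma=\{y\in\Omega:\ell(y)=R\}$. Since $R\ge Lh$, (9) gives $|\Sigma|\le CL^{-2\alpha}$. By Hölder's inequality and (9),
$$\|\ell^2+h^2\|_{L^2(\Sigma)}\le C|\Sigma|^{1/4}h^2\le C\eta h^2.\tag{14}$$
If $y\in\Omega\setminus\Sigma$, then $u=|z|^2$ on $B_\rho(y)$. Taking the trace in (7) gives
$$\kappa T=\phi\,U+O(\ell^2/L)\qquad\text{on }\Omega\setminus\Sigma.\tag{15}$$

*Step 1: the pressure profile.* Put $\omega(y)=\langle|\nabla\phi-\nabla\phi(y)|\rangle_{B_\rho(y)}$. Translations are continuous in $L^4$, so $\|\omega\|_{L^4(\Omega)}\le\eta$ if $R_0$ is small enough. We have $b=U\nabla\phi+O(\ell^2\omega)$. Using (15) and (9) on $\Omega\setminus\Sigma$, and (14) on $\Sigma$, we get
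$$\|b-\kappa T\nabla\log\phi\|_{L^2(\Omega)}\le C\eta h^2 .$$

Set $v=\phi^{-\kappa}T$ and $A=S-T\,\mathrm{Id}$. Lemma 2.6 and the product rule give
$$\nabla v=-\operatorname{div}(\phi^{-\kappa}A)+\phi^{-\kappa}\big(b-\kappa T\nabla\log\phi+f-\kappa A\nabla\log\phi\big).$$
By (8) and (9), $\|A\|_2\le C\eta h^2$. Also $\|f\|_2\le C\tau^{1/2}\le C\eta h^2$. Applying (3) on $\Omega$ yields $\|v-\langle v\rangle_\Omega\|_2\le C\eta h^2$.

Put $\mu=\kappa\langle v\rangle_\Omega$, which is comparable to $h^2$, and $U_0=\mu\phi^{\kappa-1}$. By (14) and (15),
$$\|U-U_0\|_{L^2(\Omega)}\le C\eta h^2.\tag{16}$$
In particular, (10) gives
$$J_R(P)\le\mu Z+C\eta h^2.\tag{17}$$

*Step 2: counting the agents.* Lemma 2.3 gives $\int_\Sigma N\le CR^{-d}\le C\eta n$. On $\Omega\setminus\Sigma$, Lemma 2.5 and the convexity of $x\mapsto x^{-d/2}$ give
$$N\le(1+C\eta)\,G^{d/2}\Big(U_0^{-d/2}+\frac d2\,|U-U_0|\,U^{-d/2-1}\Big).\tag{18}$$
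Since $\alpha\ge d+2$, (9) implies $\|U^{-d/2-1}\|_2\le Ch^{-d-2}$. By (16), the last term in (18) has integral at most $C\eta n$. Furthermore $U_0^{-d/2}=\mu^{-d/2}\phi^\kappa$, because $(1-\kappa)d/2=\kappa$. Thus (10) yields
$$(1-C\eta)\,n\le(1+C\eta)(G/\mu)^{d/2}Z .$$
Hence $\mu\le(1+C\eta)GZ^{2/d}h^2$, and (17) becomes
$$J_R(P)\le(1+C\eta)\,GZ^{1+2/d}h^2 .$$

*Step 3: comparison with the optimum.* We have $R^{-d}\le nL^{-d}$, and $n\ge R_0^{-d}$. If $R_0$ is small enough, (1) and (2) therefore give
$$J_R^*(n)\ge(1-C\eta)\,GZ^{1+2/d}h^2.\tag{19}$$
This proves (i).

If $R\ge h^{1-\delta}$, then (9) gives $\sup_Q\ell<R$. So every point of $Q$ is within distance $R$ of an agent, and $J_\infty(P)=J_R(P)$. Since $J_R^*(n)\le J_\infty^*(n)$, statement (ii) follows from (i). ∎

**Remark 2.8.** The agents are also allocated correctly. By (17) and (19), $\mu\ge(1-C\eta)GZ^{2/d}h^2$. Then Step 2 bounds the integral of the positive part of $N/n-\phi^\kappa/Z$ by $C\eta$. Together with (10), this gives
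$$\|N/n-\phi^\kappa/Z\|_{L^1(\Omega)}\le CL^{-1/2}.$$
So each mode of a multimodal density receives nearly its optimal share of agents, although no exchange reaches from one mode to another. •

### 2.5. The role of the centroid condition

For $\delta<1/d$, the next result shows that condition (a) alone does not imply near-optimality. In the plane it also shows that the tolerance $n^{-2-\delta}$ in Theorem 2.2 cannot be replaced by a large multiple of $n^{-2}$.

**Proposition 2.9.** *There is $c>0$, depending only on $d,Q,\phi$, with the following property. Fix a sufficiently large $L$, let $R=Ln^{-1/d}$, and let $k,r$ be as in (4). For all large $n$ there is $P\in Q^n$ such that every $(k,r)$-exchange gains at most $C_Ln^{-1-3/d}$, and*
$$\mathcal D(P)\le C_Ln^{-4/d},\qquad J_R(P)\ge(1+c)\,J_R^*(n).$$
*Here $C_L$ does not depend on $n$.*

*Proof.* Fix a positive Lipschitz density $\psi$ that is not proportional to $\phi$. We indicate the density by a superscript. Let $P$ minimize $J_R^\psi$.

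An exchange changes $u$ by at most $R^2$, on at most $2k$ balls of radius $R$. On these balls $\phi=a\psi+O(r)$ for a single constant $a>0$. The gain for $\psi$ is nonpositive, so the gain for $\phi$ is at most $CkrR^{d+2}\le C_Ln^{-1-3/d}$.

Each $p_i$ with $M_i>0$ is the $\psi$-centroid of $W_i$, and $\phi/\psi$ varies by $O(R)$ on $W_i$. So the $\phi$-centroid is within $CR^2$ of $p_i$, and $\mathcal D(P)\le CR^4$.

Write $\|\phi\|_\kappa=(\int_Q\phi^\kappa)^{1/\kappa}=Z^{1+2/d}$. By (1) and (2),
$$n^{2/d}J_R^\phi(P)=n^{2/d}\big(J_R^{\phi+\psi}(P)-J_R^\psi(P)\big)\ge G\Big((1-CL^{-d})\|\phi+\psi\|_\kappa-\|\psi\|_\kappa\Big)-o(1).$$
Since $\kappa<1$ and the densities are not proportional, the reverse Minkowski inequality is strict: $\|\phi+\psi\|_\kappa>\|\phi\|_\kappa+\|\psi\|_\kappa$. As $n^{2/d}J_R^*(n)\le G\|\phi\|_\kappa+o(1)$, the result follows. ∎

## 3. Design of a spatially-distributed approximation scheme

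The agents have distinct labels and share the parameters $R,k,r,\tau$ of (4). One round of the *Lloyd-exchange algorithm* consists of three steps.

> 1. Each agent $i$ proposes an exchange of largest gain $g_i$ among the $(k,r)$-exchanges whose ball contains $p_i$. Ties are broken by a fixed local rule.
> 2. The proposal of agent $i$ is executed if $g_i>\tau$ and the pair $(g_i,i)$ is lexicographically largest among all agents within distance $5r$ of $p_i$.
> 3. All agents perform a Lloyd step.

No information is kept from one round to the next. Following [1], we call the algorithm *spatially distributed over the $a$-disk graph* if each agent's next position is determined by the agents within distance $a$ of it, here by their positions and labels.

**Theorem 3.1.** *Under the assumptions of Theorem 2.2 on the parameters, let $P_0,P_1,\dots$ be generated by the Lloyd-exchange algorithm from any $P_0\in Q^n$. Put $t_*=R^2\tau^{-1}\int_Q\phi$.*

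*(i) The algorithm is spatially distributed over the $15r$-disk graph, and $J_R(P_t)$ is nonincreasing.*

*(ii) For all $t\ge t_*$, we have $J_R(P_t)\le(1+C_0L^{-1/2})\,J_R^*(n)$.*

*(iii) If $R\ge n^{-(1-\delta)/d}$, then for all but at most $t_*$ values of $t$ the sensing balls cover $Q$ and $J_\infty(P_t)\le(1+C_0L^{-1/2})\,J_\infty^*(n)$.*

*In particular, $t_*=O(L^2n^{1+\delta})$ for $R=Ln^{-1/d}$, and $t_*=O(n^{1+2\delta})$ for $R=n^{-(1-\delta)/d}$.*

*Proof.* An exchange in $B_r(y)$ changes $u$ only in $B_{r+R}(y)$. Its gain depends only on the agents in $B_{r+2R}(y)\subset B_{2r}(y)$. So a proposal depends on agents within $3r$ of the proposer, and its execution depends on agents within $8r$.

An agent can be moved only by a proposer within distance $2r$. Its position after step 2 is therefore determined within distance $10r$. Step 3 involves only agents that are then within $2R$ of it, and these were initially within $5r$. This gives the range $15r$.

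Executed proposals have proposers more than $5r$ apart, and hence centers more than $3r$ apart. They do not interact, so their gains add. Step 3 does not increase $J_R$ either. This proves (i).

Suppose that $P_t$ is not stationary. If some exchange gains more than $\tau$, then the agent with the globally largest pair $(g_i,i)$ executes its proposal. Otherwise step 2 moves nobody and $\mathcal D(P_t)>\tau$. In both cases
$$J_R(P_{t+1})<J_R(P_t)-\tau .$$
Since $0\le J_R\le R^2\int_Q\phi$, at most $t_*$ of the configurations $P_t$ are not stationary. In particular, some $P_t$ with $t\le t_*$ is stationary. Theorem 2.2(i) and monotonicity give (ii), and Theorem 2.2(ii) gives (iii). ∎

**Remark 3.2.** For accuracy $1+\varepsilon$ one takes $L$ of order $\varepsilon^{-2}$. For all sufficiently large $n$, exchanges of $O(\varepsilon^{-2d-4})$ agents and a range $O(\varepsilon^{-8}n^{-1/d})$ then suffice for the limited-range cost. •

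**Remark 3.3.** The bound on the number of rounds is nearly tight for this algorithm. If all agents start at one point, at most $k+1$ of them leave it per round. Half of them are still there after $\lfloor n/(2k+2)\rfloor$ rounds. By (1) and (2), the cost is then still at least about $2^{2/d}$ times the optimum. •

## 4. Conclusions and future work

For positive Lipschitz densities, bounded short-range exchanges together with Lloyd steps give globally near-optimal coverage in nearly linear time. The exchanges arrange the agents well locally, and the balance of forces distributes them correctly across the environment.

Several questions remain: (1) how small the exchanges can be for a given accuracy; (2) whether the unlimited-range guarantee holds with a range $O(n^{-1/d})$; and (3) which parts of the theory extend to other performance functions, to densities that are only Hölder continuous, and to non-convex environments.

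## Appendix A. Proof of Lemma 1.1

Tiling the unit cube by $j^d$ scaled copies of an optimal configuration gives $e(j^dm)\le j^{-2}e(m)$. Letting $j\to\infty$ proves the lower bound.

For the upper bound, let $a$ be a large integer and $j$ a large multiple of $a$. Let $X$ be an optimal set of $j^d$ points in $[0,j]^d$, and let $\ell$ be its covering radius. The relocation argument of Lemma 2.3, with no restriction on the distance moved, shows that $X$ is $c\ell$-separated. Comparing volumes gives $\ell\le C$.

Divide $[0,j]^d$ into cubes $K$ of side $a$. Let $n_K$ be the number of points of $X$ in $K$, and let $E_K=\int_K\operatorname{dist}(q,X)^2dq$. The $n_K$ sum to $j^d$, and the $E_K$ sum to $(G+o(1))j^d$ as $j\to\infty$. So, for large $j$, some cube satisfies
$$E_K+\frac{2G}d\,n_K\le\Big(G+\frac{2G}d+\frac1a\Big)a^d .$$
Discarding the points outside $K$ changes the distance function on $K$ only within $C$ of $\partial K$, where it remains bounded by $C$. Hence $a^{d+2}e(n_K)\le E_K+Ca^{d-1}$. With $x=n_K/a^d$, the lower bound already proved gives
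$$Gx^{-2/d}+\frac{2G}d\,x\le a^2e(n_K)+\frac{2G}d\,x\le G+\frac{2G}d+\frac Ca .$$
The left side is convex in $x$ and has a nondegenerate minimum at $x=1$. Therefore $|x-1|\le C_1a^{-1/2}$, and consequently $a^2e(n_K)\le G+Ca^{-1/2}$.

Given a large $m$, take the largest integer $a$ with $(1+C_1a^{-1/2})a^d\le m$. Then $e(m)\le e(n_K)$ and $a=m^{1/d}(1+O(m^{-1/(2d)}))$. This proves the upper bound for large $m$. Enlarging $C$ covers the remaining values. ∎

## Appendix B. Proof of Lemma 1.2

The radial map centered at $x_0$ takes an open cube onto $\Omega$, and it is bi-Lipschitz with constants depending only on $d$ and $\Lambda$. Call the images of the dyadic subcubes *boxes*. A box $I$ of large generation $j$, together with its neighbors of the same generation, lies in a set $O=\Omega\cap B_a(y)$ with $a\le C2^{-j}$ and $|O|\le C|I|$.

Put $\lambda=\eta_0+\Lambda a$. If $\lambda\le1/2$, the hypothesis gives $\|w\|_{L^2(O)}\le2\langle w\rangle_O|O|^{1/2}$, and hence
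$$\big\langle|w-\langle w\rangle_O|\big\rangle_O\le2\lambda\langle w\rangle_O .$$
Fix a small $\gamma\le4^{-\alpha-1}$. We can then choose $\eta_0$ and $j_0$ so that every box $I$ of generation at least $j_0$ satisfies
$$\big\langle|w-\langle w\rangle_I|\big\rangle_I\le\gamma\,\langle w\rangle_I.\tag{20}$$
We can also ensure that the mean of $w$ over any child or neighbor of $I$ lies between $\frac12\langle w\rangle_I$ and $\frac32\langle w\rangle_I$. Following chains of neighbors shows that the means over all boxes of generation $j_0$ are comparable to $\langle w\rangle_\Omega$.

Inside a box $I$ of generation at least $j_0$, select the maximal boxes $I'$ with $|\langle w\rangle_{I'}-\langle w\rangle_I|>\frac12\langle w\rangle_I$. By (20), their total volume is at most $2\gamma|I|$. By maximality, $\langle w\rangle_{I'}/\langle w\rangle_I\in[\frac14,4]$. By differentiation, $w/\langle w\rangle_I\in[\frac12,\frac32]$ almost everywhere in $I$ outside these boxes.

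Repeating the selection inside each $I'$ gives, for every $m\ge1$,
$$\big|\{x\in I:\ w(x)/\langle w\rangle_I\notin[4^{-m},4^m]\}\big|\le(2\gamma)^m|I| .$$
Since $2\gamma\,4^\alpha\le\frac12$, it follows that $\int_I(w/\langle w\rangle_I)^{\pm\alpha}\le C|I|$. Summing over the boxes of generation $j_0$ completes the proof. ∎
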